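\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Space-time decay for the viscous resistive Hall-MHD equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weng's weighted decay estimates for small strong solutions of the incompressible viscous resistive Hall-MHD equations, in the full range of weights, derivatives and Lebesgue exponents. The magnetic field and the vorticity together satisfy one linear differential inequality. Comparison with a power function outside a paraboloid turns their temporal decay into space-time decay. The derivatives then follow from Taylor's formula, and the velocity from the Biot--Savart law. No weighted energy estimate and no weighted bound for the pressure is needed. The resulting estimates are pointwise, and they also hold for the usual MHD equations.
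\end{abstract}

\section{Introduction and main results}

Consider the system
\begin{equation}\label{hmhd}
\begin{cases}
\p_t u+u\cdot\nabla u+\nabla\pi=B\cdot\nabla B+\Delta u,\\
\p_t B-\curl(u\times B)+\kappa\curl((\curl B)\times B)=\Delta B,\\
\dv u=\dv B=0
\end{cases}
\end{equation}
on $\R^3\times[0,\infty)$, with divergence free initial data $(u_0,B_0)$. The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure $\pi$. The value $\kappa=1$ gives the Hall-MHD equations, whose derivation and well-posedness are treated in \cite{adfl,cdl}. The value $\kappa=0$ gives the usual MHD equations. Throughout, we write
\[
\omega=\curl u,\qquad s=1+t,\qquad \la y\ra=(1+|y|^2)^{1/2},
\]
and $D^b$ stands for the array of spatial derivatives of order $b\in\N_0$. Constants may depend on the solution and on the indices, but not on $x$ or $t$ unless we say so. We call a solution \emph{smooth} if $(u,B)\in C^1([0,\infty);H^k)$ for every $k$.

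For the Navier--Stokes equations, algebraic decay of the energy goes back to Schonbek \cite{s85} and Wiegner \cite{wiegner}, and decay of higher derivatives was obtained in \cite{sw}. Space-time decay was studied in \cite{takahashi,agss}. Kukavica and Torres \cite{k01,kt06,kt07,k09} showed that the weighted norms of the velocity, the vorticity and their derivatives scale like those of a solution of the heat equation. For the Hall-MHD equations, the temporal decay is due to Chae and Schonbek.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and 2.1]{cs}}]\label{cs}
Let $\kappa=1$ and let $m\ge3$ be an integer. There is $K_1>0$ such that, for divergence free $u_0,B_0\in L^1\cap H^m$ with $\|u_0\|_{H^m}+\|B_0\|_{H^m}\le K_1$, the system \eqref{hmhd} has a unique solution $(u,B)\in L^\infty(\R_+;H^m)$, and
\[
\|(u,B)(t)\|_{L^2}\le Cs^{-3/4},\qquad \|D^m(u,B)(t)\|_{L^2}\le Cs^{-3/4-m/2}.
\]
\end{theorem}

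When the data lie in the Schwartz class $\mathcal S$, this solution is smooth and satisfies
\begin{equation}\label{temporal}
\|D^b(u,B)(t)\|_{L^2}\le C_b\,s^{-\gamma-b/2}\qquad\text{for all } b\in\N_0,\ t\ge0,
\end{equation}
with $\gamma=3/4$. Starting from \eqref{temporal}, Weng proved the following result. Our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{weng}}]\label{main}
Let $(u,B)$ be the solution in Theorem \ref{cs}, with $u_0,B_0\in\mathcal S$, and let $\gamma=3/4$. For $b\in\N_0$ and $2\le p\le\infty$, as $t\to\infty$,
\begin{align}
\||x|^aD^bu(t)\|_{L^p}&=O\big(t^{-\gamma+\frac a2-\frac b2-\frac34(1-\frac2p)}\big), &&0\le a<b+\tfrac52,\label{main1}\\
\||x|^aD^bB(t)\|_{L^p}&=O\big(t^{-\gamma+\frac a2-\frac b2-\frac34(1-\frac2p)}\big), &&a\ge0,\label{main2}\\
\||x|^aD^b\omega(t)\|_{L^p}&=O\big(t^{-\gamma+\frac a2-\frac b2-\frac12-\frac34(1-\frac2p)}\big), &&a\ge0.\label{main3}
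\end{align}
\end{theorem}

The proof in \cite{weng} begins with two weighted energy estimates, closed by a nonlinear Gronwall lemma. It continues with three inductions on $b$, for $B$, $u$ and $\omega$, each based on the parabolic interpolation inequality of \cite{k01}. The induction for $u$ also needs weighted bounds for the Riesz transforms. The case $b=0$ of \eqref{main1} and the extension to $a<b+\frac52$ are referred to the arguments of \cite{kt06,kt07,k09}. The later work \cite{gly} on the compressible system also proceeds by weighted $L^2$ estimates and induction.

We use none of these weighted estimates. Our argument has three steps.
\begin{enumerate}
\item The pair $W=(B,\sqrt s\,\omega)$ satisfies $|\p_tW-\Delta W|\le C(s^{-1}|W|+s^{-1/2}|\nabla W|)$. In the region $|x|\lesssim\sqrt s$ the temporal decay already gives the desired bound. Outside this region, a large power of $s/|x|^2$ is a barrier for $|W|^2$.
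\item In the variable $y=x/\sqrt s$, the rescaled $W$ decreases rapidly and has bounded derivatives of all orders. It is therefore bounded in $\mathcal S$, uniformly in time. The equations are not used in this step.
\item The moments of $\omega$ of order $0$ and $1$ vanish, so the Biot--Savart law gives the decay $|y|^{-4-b}$ for the rescaled $D^bu$.
\end{enumerate}
These steps give the following pointwise statement.

\begin{theorem}\label{pointwise}
Let $\kappa\in\{0,1\}$ and $\gamma\ge0$, and put $\sigma=\gamma+\frac34$. Let $(u,B)$ be a smooth solution of \eqref{hmhd} with $u_0,B_0\in\mathcal S$ that satisfies \eqref{temporal}. Then for all $b,N\in\N_0$, $x\in\R^3$ and $t\ge0$,
\begin{align}
|D^bB(x,t)|+\sqrt s\,|D^b\omega(x,t)|&\le C_{b,N}\,s^{-\sigma-b/2}\la x/\sqrt s\ra^{-N},\label{pw1}\\
|D^bu(x,t)|&\le C_b\,s^{-\sigma-b/2}\la x/\sqrt s\ra^{-4-b}.\label{pw2}
\end{align}
Consequently \eqref{main1}--\eqref{main3} hold for all $1\le p\le\infty$, with the range $0\le a<b+4-\frac3p$ in \eqref{main1}.
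\end{theorem}

\begin{remark}
Global strong solutions of the MHD equations with Schwartz data are smooth, by standard regularity theory. Thus the case $\kappa=0$ contains the MHD result \cite[Theorem 1.5]{weng}. We also show in Remark \ref{better} that Theorem \ref{main} remains true with $\gamma=5/4$.
\end{remark}

\begin{remark}
The individual tools are classical, and our contribution is their combination, in particular the use of one exterior barrier for the coupled field $W$. Reaching $u$ through $\omega$ follows \cite{kt06,kt07,weng}. The observation that the second derivatives in the Hall term can be treated as decaying coefficients is from \cite{weng}. Reading the vorticity equation as a differential inequality is familiar from \cite{ess}, and the second step is Landau's interpolation inequality. For Navier--Stokes flows, self-similar variables and the link between the moments of $\omega$ and the decay of $u$ appear in \cite{gw,b04}. For small such flows, the case $b=0$ of the vorticity bound in \eqref{pw1} is recorded in \cite[Proposition 2.2]{b04}. Gaussian bounds for the Navier--Stokes vorticity were recently obtained in \cite{cqx} by iterating the Duhamel formula.
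\end{remark}

Section \ref{prelim} contains one elementary lemma for each step, together with a verification of \eqref{temporal}. Section \ref{zero} carries out the first step, and Section \ref{high} the other two.

\section{Preliminaries}\label{prelim}

The first lemma converts decay in time into decay in space and time. The constant $L$ in it need not be small.

\begin{lemma}\label{barrier}
Let $\sigma\ge0$ and $W\in C^1([0,\infty);H^4(\R^3;\R^d))$, with $W(\cdot,0)\in\mathcal S$. Suppose that on $\R^3\times[0,\infty)$
\begin{equation}\label{ineq}
|W|\le Ls^{-\sigma},\qquad |\p_tW-\Delta W|\le L\big(s^{-1}|W|+s^{-1/2}|\nabla W|\big).
\end{equation}
Then $|W(x,t)|\le C_N\,s^{-\sigma}\la x/\sqrt s\ra^{-N}$ for every $N$.
\end{lemma}

\begin{proof}
Put $q=|W|^2$ and $A=2L+L^2/2$. By \eqref{ineq} and Young's inequality,
\begin{equation}\label{sub}
(\p_t-\Delta)q=2W\cdot(\p_t-\Delta)W-2|\nabla W|^2\le \frac As\,q.
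\end{equation}
It suffices to treat $N>A+2\sigma+1$. For $x\ne0$ let $h=Ms^{N-2\sigma}|x|^{-2N}$, where $M>0$. Then
\begin{equation}\label{super}
(\p_t-\Delta)h=\Big(N-2\sigma-2N(2N-1)\frac{s}{|x|^2}\Big)\frac hs>\frac As\,h\qquad\text{if } |x|>2N\sqrt s.
\end{equation}
Choose $M\ge L^2(2N)^{2N}+\sup_x|x|^{2N}q(x,0)$. Then $q\le h$ when $|x|\le2N\sqrt s$, and also when $t=0$.

Suppose that $z=s^{-A}(q-h)$ is positive somewhere in $(\R^3\setminus\{0\})\times[0,T]$. Since $W\in C([0,T];H^4)$, we have $q\to0$ as $|x|\to\infty$, uniformly on $[0,T]$. So $z$ attains a positive maximum, necessarily at a point with $t>0$ and $|x|>2N\sqrt s$. At this point $(\p_t-\Delta)z\ge0$, whereas \eqref{sub} and \eqref{super} give $(\p_t-\Delta)z<0$. This contradiction shows that $q\le h$ everywhere, that is, $|W|\le\sqrt M\,s^{-\sigma}|x/\sqrt s|^{-N}$. Together with $|W|\le Ls^{-\sigma}$, this proves the lemma.
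\end{proof}

The second lemma passes from a function to its derivatives.

\begin{lemma}\label{landau}
Let $\mathcal F$ be a family of smooth functions on $\R^3$. Suppose that for all $b,N\in\N_0$ there are constants, independent of $f\in\mathcal F$, such that $|D^bf|\le C_b$ and $|f(y)|\le C_N\la y\ra^{-N}$. Then $|D^bf(y)|\le C_{b,N}\la y\ra^{-N}$ for all $b,N$, uniformly in $f\in\mathcal F$.
\end{lemma}

\begin{proof}
For $0<\delta\le1$, Taylor's formula gives
\[
|\p_jf(y)|\le\frac{|f(y+\delta e_j)|+|f(y)|}{\delta}+\delta\|D^2f\|_{L^\infty}\le C\big(\delta^{-1}\la y\ra^{-2N}+\delta\big).
\]
Taking $\delta=\la y\ra^{-N}$, we see that the family $\{\p_jf:f\in\mathcal F\}$ again satisfies the hypotheses. The claim follows by iteration.
\end{proof}

The third lemma is the usual multipole estimate for the Biot--Savart operator
\[
\mathcal Kg(y)=\int_{\R^3}g(z)\times K(y-z)\,dz,\qquad K(y)=\frac{y}{4\pi|y|^3}.
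\]

\begin{lemma}\label{multipole}
Let $n\ge1$ be an integer, and let $g\in\mathcal S$ be a vector field with $\hat g(\xi)=O(|\xi|^n)$ as $\xi\to0$. Then, with $C_n$ depending only on $n$,
\[
|\mathcal Kg(y)|\le C_n|y|^{-n-2}\sup_z\,\la z\ra^{n+6}|g(z)|\qquad(y\neq0).
\]
\end{lemma}

\begin{proof}
All moments of $g$ of order less than $n$ vanish. So in the integral we may replace $K(y-z)$ by
\[
R(y,z)=K(y-z)-\sum_{|\alpha|<n}\frac{(-z)^\alpha}{\alpha!}\,\p^\alpha K(y).
\]
Since $|\p^\alpha K(y)|\le C_\alpha|y|^{-2-|\alpha|}$, we have
\[
|R(y,z)|\le C_n|y|^{-n-2}\big(|z|^n+|z|^{n+2}|y-z|^{-2}\big).
\]
For $|z|\le|y|/2$ this is Taylor's formula. For $|z|>|y|/2$ it holds for each term of $R$ separately, because $1<2|z|/|y|$. Finally, $\int\la z\ra^{-4}(1+|y-z|^{-2})\,dz$ is bounded uniformly in $y$.
\end{proof}

In \cite{weng}, the estimate \eqref{temporal} is taken from Theorem \ref{cs}, and a reader who does the same can go on to Section \ref{zero}. As smallness is assumed in only one space $H^m$, we include a verification for all $b$. It uses the Fourier splitting method of \cite{s85,sw,cs}.

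\begin{lemma}\label{allorders}
The solution in Theorem \ref{main} is smooth and satisfies \eqref{temporal} with $\gamma=3/4$.
\end{lemma}

\begin{proof}
Let $V=(u,B)$. By \cite[Theorem 2.2]{cdl}, data in $H^k$, $k\ge3$, give a unique local $H^k$ solution, which continues as long as $\|V\|_{W^{1,\infty}}$ stays bounded. Since $H^m\subset W^{1,\infty}$, we get $V\in L^\infty_{\rm loc}([0,\infty);H^k)$ for all $k$, and the equations then show that $V$ is smooth.

Apply the Leray projector to the first equation, and write the Hall term as $\curl\dv(B\otimes B)$. This gives
\begin{equation}\label{fourier}
|(\p_t+|\xi|^2)\hat V|\le C(|\xi|+|\xi|^2)\,|\widehat{V\otimes V}|.
\end{equation}
Let $E_k=\int|\xi|^{2k}|\hat V|^2d\xi$. From \eqref{fourier} and the standard product estimate $\|D^j(V\otimes V)\|_{L^2}\le C_j\|V\|_{L^\infty}\|D^jV\|_{L^2}$ we obtain
\[
\tfrac12E_k'+E_{k+1}\le C_k\|V\|_{L^\infty}\big(E_k^{1/2}E_{k+1}^{1/2}+E_{k+1}\big).
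\]
Theorem \ref{cs} and the Gagliardo--Nirenberg inequality give $\|V\|_{L^\infty}\le Cs^{-3/2}$. Hence $E_k'+E_{k+1}\le E_k/s$ for large $t$. With $\lambda=(k+4)/s$ we have $E_{k+1}\ge\lambda E_k-\lambda^{k+1}\int_{|\xi|^2\le\lambda}|\hat V|^2d\xi$. Therefore, for large $t$,
\begin{equation}\label{split}
(s^{k+3}E_k)'\le Cs^2\int_{|\xi|^2\le\lambda}|\hat V|^2d\xi\le Cs^2E_0\le Cs^{1/2}.
\end{equation}
Integrating, we find $E_k\le Cs^{-k-3/2}$.
\end{proof}

\section{The pointwise estimates for $B$ and $\omega$}\label{zero}

From now on $(u,B)$ is as in Theorem \ref{pointwise}, and
\[
W=(B,\sqrt s\,\omega).
\]
The inequality $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/4}\|D^2f\|_{L^2}^{3/4}$ and \eqref{temporal} give
\begin{equation}\label{sup}
|D^bu|+|D^bW|\le C_b\,s^{-\sigma-b/2}\qquad(b\in\N_0).
\end{equation}

\begin{theorem}\label{order0}
For every $N$ we have $|W(x,t)|\le C_N\,s^{-\sigma}\la x/\sqrt s\ra^{-N}$.
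\end{theorem}

\begin{proof}
Let $J=\curl B$ and $v=u-\kappa J$. For divergence free fields, $\curl(f\times g)=g\cdot\nabla f-f\cdot\nabla g$. Also $\curl(B\cdot\nabla B)=\curl(J\times B)$. So the second equation of \eqref{hmhd} and the curl of the first give
\begin{align*}
(\p_t-\Delta)B&=B\cdot\nabla v-v\cdot\nabla B,\\
(\p_t-\Delta)(\sqrt s\,\omega)&=\frac{\sqrt s\,\omega}{2s}+\sqrt s\,\omega\cdot\nabla u-u\cdot\nabla(\sqrt s\,\omega)+B\cdot\nabla(\sqrt sJ)-\sqrt sJ\cdot\nabla B.
\end{align*}
We regard this as a linear system for $W$, with coefficient fields $u$, $v$ and $\sqrt sJ$. By \eqref{sup} and $\sigma\ge\frac12$, these three fields are bounded by $Cs^{-1/2}$, and their gradients by $Cs^{-1}$. Thus $W$ satisfies \eqref{ineq}, and Lemma \ref{barrier} applies.
\end{proof}

\section{The estimates for higher order derivatives and for $u$}\label{high}

For $t\ge0$ define the rescaled fields
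\[
F_t(y)=s^\sigma W(\sqrt s\,y,t),\qquad U_t(y)=s^\sigma u(\sqrt s\,y,t),\qquad \Omega_t=\curl U_t.
\]
Then $\Omega_t(y)=s^{\sigma+1/2}\omega(\sqrt s\,y,t)$, so $\Omega_t$ consists of the last three components of $F_t$. By \eqref{sup},
\begin{equation}\label{sup2}
|D^bU_t|+|D^bF_t|\le C_b\qquad(b\in\N_0,\ t\ge0).
\end{equation}

\begin{theorem}\label{schwartz}
For all $b,N\in\N_0$ we have $|D^bF_t(y)|\le C_{b,N}\la y\ra^{-N}$, uniformly in $t\ge0$.
\end{theorem}

\begin{proof}
By \eqref{sup2} and Theorem \ref{order0}, the family $\{F_t\}_{t\ge0}$ satisfies the hypotheses of Lemma \ref{landau}.
\end{proof}

\begin{theorem}\label{velocity}
For all $b\in\N_0$ we have $|D^bU_t(y)|\le C_b\la y\ra^{-4-b}$, uniformly in $t\ge0$.
\end{theorem}

\begin{proof}
Dividing $\xi\cdot\hat u_0(\xi)=0$ by $|\xi|$ and letting $\xi\to0$ along rays, we get $\hat u_0(0)=0$. Hence $\hat u_0(\xi)=O(|\xi|)$. Duhamel's formula for the equation
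\[
(\p_t-\Delta)\omega=\curl\dv(B\otimes B-u\otimes u)
\]
now gives, for each fixed $t$,
\[
|\hat\omega(\xi,t)|\le|\xi|\,|\hat u_0(\xi)|+C|\xi|^2\int_0^t\|(u,B)(\tau)\|_{L^2}^2\,d\tau=O(|\xi|^2).
\]
So for $|\alpha|=b$, the Fourier transform of the Schwartz field $\p^\alpha\Omega_t$ is $O(|\xi|^{b+2})$. The implied constant may depend on $t$, but it does not enter the conclusion of Lemma \ref{multipole}.

Since $U_t\in H^1$ is divergence free, $U_t=\mathcal K\Omega_t$, and so $\p^\alpha U_t=\mathcal K\p^\alpha\Omega_t$. Lemma \ref{multipole} with $n=b+2$ and Theorem \ref{schwartz} yield
\[
|\p^\alpha U_t(y)|\le C|y|^{-4-b}\sup_z\,\la z\ra^{b+8}|\p^\alpha\Omega_t(z)|\le C_b|y|^{-4-b}.
\]
For $|y|\le1$ we use \eqref{sup2} instead.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{pointwise}]
In the original variables, Theorems \ref{schwartz} and \ref{velocity} are exactly \eqref{pw1} and \eqref{pw2}. For $1\le p\le\infty$ and $0\le a<N-\frac3p$, a change of variables gives
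\[
\big\||x|^a\,s^{-\sigma-b/2}\la x/\sqrt s\ra^{-N}\big\|_{L^p}
=s^{-\sigma-\frac b2+\frac a2+\frac3{2p}}\big\||y|^a\la y\ra^{-N}\big\|_{L^p}
=Cs^{-\gamma+\frac a2-\frac b2-\frac34(1-\frac2p)}.
\]
Taking $N$ large, we obtain \eqref{main2} and \eqref{main3} for every $a\ge0$. Taking $N=b+4$, we obtain \eqref{main1} for $0\le a<b+4-\frac3p$. This proves Theorem \ref{pointwise}. Theorem \ref{main} follows by Lemma \ref{allorders}, since $4-\frac3p\ge\frac52$ when $p\ge2$.
\end{proof}

\begin{remark}\label{better}
For the solution in Theorem \ref{main}, both $\hat u_0$ and $\hat B_0$ are $O(|\xi|)$, and $V=(u,B)$ satisfies $\int_0^\infty\|V\|_{L^2}^2dt<\infty$. Hence \eqref{fourier} gives $|\hat V(\xi,t)|\le C|\xi|$ for $|\xi|\le1$, uniformly in $t$. The integral in \eqref{split} is then $O(s^{-5/2})$, so \eqref{temporal} holds with $\gamma=5/4$. This is the rate known for the Navier--Stokes equations from \cite{wiegner}. By Theorem \ref{pointwise}, every estimate in Theorem \ref{main} therefore improves by a factor $t^{-1/2}$.
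\end{remark}

\end{document}
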